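\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,hscale=0.72,vscale=0.75,centering]{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{hyp}[prop]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Localization in Hartree theory at arbitrary coupling]{Localization
and regularity of the density of states for the disordered Hartree model
at arbitrary coupling}
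\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Anderson localization for the Hartree (reduced Hartree--Fock)
Hamiltonian of an infinite disordered chain of fermions at positive
temperature. The interaction may be arbitrarily strong and the disorder
arbitrarily weak. For every summable pair potential, of either sign, and
bounded disorder with a density of bounded variation, equilibrium states
have pure point spectrum with exponentially decaying eigenfunctions. For
pair potentials of positive type and smooth disorder, such as Gaussian
disorder, the eigenfunction correlator of the whole spectrum decays
exponentially. In every dimension, the integrated density of states is
H\"older continuous in the first case and Lipschitz continuous in the
second. The proofs rest on estimates for the density of the
self-consistent potential, in which monotonicity takes the place of
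smallness.
\end{abstract}

\subjclass[2020]{82B44, 47B80, 81V70}
\keywords{Anderson localization, Hartree--Fock theory, eigenfunction
correlator, density of states.}
\maketitle

%-----------------------------------------------------
\section{Introduction}
Let $\Lambda\subseteq\Z^d$, and consider the equation for $V\in\R^\Lambda$
\begin{equation}\label{eq:hartree}
V=\omega+W\rho(V),\qquad
\rho_x(V):=\ip{\delta_x}{F(H(V))\delta_x},\qquad H(V):=A+V.
\end{equation}
Here $A$ is the adjacency operator on $\ell^2(\Lambda)$, $\omega$ is an
i.i.d.\ random potential, $F(E)=(1+e^{\beta(E-\mu)})^{-1}$ is the
Fermi--Dirac function, and
$(W\rho)_x=\sum_{y\in\Lambda}W(x-y)\rho_y$ for a pair potential $W$. This
is the Hartree, or reduced Hartree--Fock, equation for a gas of fermions
in a random medium at inverse temperature $\beta$ and chemical potential
$\mu$. For $W=0$ and $d=1$, the operator $H(V)$ is localized at all
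energies, however weak the disorder \cite{KS}. For $W\neq0$, each $V_x$
depends on the whole of $\omega$. If the interaction is strongly
attractive, \eqref{eq:hartree} can have several solutions, and the one of
lowest free energy can jump as $\omega$ varies.

Our aim is to show that one-dimensional localization survives at every
interaction strength. We obtain pure point spectrum for equilibrium states
with an arbitrary summable $W$. If $\widehat W>-4/\beta$, which covers
interactions of positive type of any size, we obtain exponential dynamical
localization on the whole spectrum. Both results come with a continuity
estimate for the integrated density of states that is valid in all
dimensions. The common starting point is that \eqref{eq:hartree} gives
$\omega$ explicitly in terms of $V$, so that the density of $V$ can be
written down. To use this formula one has to bound the derivative of $V$
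with respect to $\omega$. When $\widehat W>-4/\beta$, a deterministic bound
follows from the sign of the density response. For general $W$, a bound in
probability follows from the concavity of the free energy in $\omega$. The
same concavity shows that an equilibrium potential usually remains one when
it is slightly changed at one site.

Mean-field models of disordered crystals were constructed by Canc\`es,
Lahbabi and Lewin \cite{CLL}. Ducatez \cite{Duc} proved localization in
Hartree--Fock theory at zero temperature, for weak interactions and under a
gap assumption. The work closest to ours is by Matos and Schenker
\cite{MS}. At positive temperature, they proved exponential decay of
eigenfunction correlators at large disorder in any dimension and at any
disorder for $d=1$, together with H\"older continuity of the integrated
density of states. Matos \cite{Mat} obtained localization thresholds for
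large disorder, and results for weak disorder and extreme energies. In all
these localization results the interaction must be small in terms of the
other parameters. As far as we know, it has remained open whether the chain
is localized without this restriction.

Several of our tools come from the linear theory. The passage from
absolutely continuous conditional laws to pure point spectrum is due to
Kotani, to Delyon, L\'evy and Souillard, and to Simon and Wolff (see
\cite{DLS,Sim85,SW}). The change of variables in Section~\ref{sec:ks} is
that of Kunz and Souillard \cite{KS}. Their transfer operator needs
independence, and we replace it by a pair of opposite deformations. That
device goes back to Pfister's proof of the Mermin--Wagner theorem
\cite{Pfi}. The idea of deducing localization from logarithmic
fluctuations, and of producing these by such deformations, was developed
for random band matrices in \cite{Sch,CPSS}.

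Section~\ref{sec:solve} defines equilibrium states and treats existence,
uniqueness and finite-volume approximation. Section~\ref{sec:ks} rewrites
the eigenfunction correlator as an integral. Section~\ref{sec:aux} contains
two localization criteria for dependent potentials and a lemma on concave
functions. The main result, Theorem~\ref{thm:main}, is stated and proved in
Section~\ref{sec:main}.

\subsection*{Notation}
The letters $C$, $c$ and the constants implicit in $\lesssim$ depend only
on $d$, $\beta$, $W$ and the law of $\omega_0$, and never on $\Lambda$. We
write $|x|$ for the $\ell^1$ norm on $\Z^d$, and $|I|$ for the cardinality
or the Lebesgue measure of a set. Vectors indexed by a subset of $\Z^d$ are
extended by zero unless otherwise stated. The spectral measure of $H(V)$ at
$\delta_x$ is $\sigma_x^V$. The eigenfunction correlator is
\[
Q_\Lambda(a,b):=\sup\big\{|\ip{\delta_a}{g(H(V))\delta_b}|:\
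g\in C_b(\R),\ |g|\le1\big\}\le1 .
\]
It is the total variation of the spectral measure of the pair
$\delta_a,\delta_b$, and it dominates
$\sup_t|\ip{\delta_a}{e^{-itH(V)}\delta_b}|$.

%-----------------------------------------------------
\section{Solvability and finite-volume approximation}\label{sec:solve}
The following assumption is in force throughout.

\begin{hyp}\label{hyp}
One has $0<\beta<\infty$ and $\mu\in\R$. The function $W:\Z^d\to\R$ is even
and summable. The variables $\omega_x$ are independent, with a common
density $p$ of bounded variation.
\end{hyp}

We say that $W$ is \emph{stable} if $\min\widehat W>-4/\beta$, where
$\widehat W(\theta)=\sum_xW(x)e^{i\theta\cdot x}$. For finite $\Lambda$ put
\[
\Omega(V):=-\beta^{-1}\Tr\log\big(1+e^{-\beta(H(V)-\mu)}\big),\qquad
\Phi(V):=V-W\rho(V).
\]
Then $\rho=\nabla\Omega$, and \eqref{eq:hartree} reads $\Phi(V)=\omega$. We
also set $\chi:=-D\rho$ and $B:=D\Phi=I+W\chi$.

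\begin{lemma}\label{lm:resp}
Let $\Lambda$ be finite. The matrix $\chi(V)$ is symmetric and
$0\le\chi(V)\le\beta/4$. There is $\kappa=\kappa(d,\beta)>0$ such that,
with $\vartheta(x):=e^{-\kappa|x|}$, for all $V$ and $m=1,2,3$,
\begin{equation}\label{eq:resp}
\big|\partial_{x_0}\partial_{x_1}\cdots\partial_{x_m}\Omega(V)\big|
\lesssim\prod_{i=1}^m\vartheta(x_i-x_0).
\end{equation}
\end{lemma}
\begin{proof}
Let $(E_i,\psi_i)$ be the eigenpairs of $H(V)$, and view $\xi\in\R^\Lambda$
also as a diagonal matrix. First-order perturbation theory gives
\[
\ip{\xi}{\chi\xi}=-\sum_{i,j}\frac{F(E_i)-F(E_j)}{E_i-E_j}\,
|\ip{\psi_i}{\xi\psi_j}|^2,
\]
where the quotient is $F'(E_i)$ if $E_i=E_j$. The first claim follows from
$-\beta/4\le F'\le0$.

Let $\varpi_n=(2n+1)\pi/\beta$ and $G_n=(H(V)-\mu-i\varpi_n)^{-1}$. Then
$F(H(V))=\frac12-\beta^{-1}\sum_{n\in\Z}G_n$, the sum being taken
symmetrically. Choose $\kappa$ with $2d(e^{2\kappa}-1)\le\pi/(2\beta)$.
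Conjugation by $e^{2\kappa|\cdot-y|}$ changes $H(V)$ by an operator of norm
at most $|\varpi_n|/2$. This gives the Combes--Thomas bound
$|G_n(x,y)|\le2|\varpi_n|^{-1}e^{-2\kappa|x-y|}$. Now
$\partial_{x_1}\cdots\partial_{x_m}G_n(x_0,x_0)$ is, up to sign, a sum of
$m!$ products of $m+1$ entries of $G_n$. Each product runs along a closed
path through $x_0,\dots,x_m$, whose length is at least
$2\max_i|x_i-x_0|$. Since $\sum_n|\varpi_n|^{-2}<\infty$, we obtain
\eqref{eq:resp}.
\end{proof}

For later use we fix the kernel
\[
k:=\vartheta+\vartheta*\vartheta*|W| .
\]
It is even, strictly positive and summable, and it dominates each of
$\delta_0$, $\vartheta$, $|W|$ and $\vartheta*|W|$.

For finite $\Lambda$, the Hartree free energy of a Hermitian matrix
$0\le\gamma\le1$ with diagonal $\rho_\gamma$ is
\[
\cF_\omega(\gamma):=\Tr(A+\omega-\mu)\gamma
+\tfrac12\ip{\rho_\gamma}{W\rho_\gamma}
+\beta^{-1}\Tr\big(\gamma\log\gamma+(1-\gamma)\log(1-\gamma)\big).
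\]
Let $f(\omega):=\min_\gamma\cF_\omega(\gamma)$. If $\gamma$ is a minimizer,
we call $V=\omega+W\rho_\gamma$ an \emph{equilibrium potential} for
$\omega$.

\begin{prop}\label{prop:finite}
Let $\Lambda$ be finite. Every equilibrium potential $V$ solves
\eqref{eq:hartree}, and the corresponding minimizer is $F(H(V))$. The
function $f$ is concave. For almost every $\omega$ the equilibrium
potential is unique and equals $V^\Lambda(\omega):=\omega+W\nabla f(\omega)$.
\end{prop}
\begin{proof}
Apart from the smooth term $\frac12\ip{\rho_\gamma}{W\rho_\gamma}$, the
functional is convex. A minimizer $\gamma$ therefore also minimizes the
convex functional obtained by linearizing this term at $\gamma$. Up to a
constant, that is the free energy of non-interacting fermions in the
potential $V$. Its only minimizer is $F(H(V))$, and its minimum is
$\Omega(V)$.

The function $f$ is a minimum of affine functions of $\omega$ with slopes
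$\rho_\gamma\in[0,1]^\Lambda$. Hence it is concave and differentiable
almost everywhere, and the diagonal of each minimizer is a supergradient.
\end{proof}

To pass to infinite volume we use the following observation. Suppose that
each site of $\Z^d$ belongs to $\Lambda_n$ for all large $n$, and that
$V_n\in\R^{\Lambda_n}$ converges pointwise to $V$. Finitely supported
vectors form a core for $H(V)$, so
\begin{equation}\label{eq:src}
H(V_n)\to H(V)\quad\text{in the strong resolvent sense}.
\end{equation}
In particular $\rho(V_n)\to\rho(V)$ pointwise. By dominated convergence,
pointwise limits of solutions of \eqref{eq:hartree} in $\Lambda_n$ are
solutions in $\Z^d$.

\begin{defi}\label{def:eq}
Let $\Lambda_L=\{1,\dots,L\}^d$, and extend $V^{\Lambda_L}(\omega)$ by
$\omega$ outside $\Lambda_L$. Translate the pair $(\omega,V^{\Lambda_L})$
so that an independent uniform point of $\Lambda_L$ becomes the origin. An
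\emph{equilibrium state} is any weak limit point, as $L\to\infty$, of the
laws of these pairs.
\end{defi}

This is the usual way of dealing with possible non-uniqueness in disordered
systems (cf.\ \cite{AW90}). Since $|V_x-\omega_x|\le\|W\|_1$, the laws are
tight, so equilibrium states exist. They are translation invariant, and
their $\omega$-marginal is the given product measure. By the observation
above and Skorokhod's representation theorem, they are carried by solutions
of \eqref{eq:hartree} in $\Z^d$. The \emph{integrated density of states} of
an equilibrium state is $N(E):=\E\,\sigma_0^V((-\infty,E])$.

\begin{prop}\label{prop:stable}
Assume that $W$ is stable.
\begin{itemize}
\item[(i)] For finite $\Lambda$, the map $\Phi$ is a diffeomorphism of
$\R^\Lambda$. Moreover $\det B>0$ and $\|B^{-1}\|_{\ell^2\to\ell^2}\lesssim1$.
\item[(ii)] For $\Lambda=\Z^d$ and every $\omega$, equation
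\eqref{eq:hartree} has exactly one solution $V(\omega)$. It is the
pointwise limit of the finite-volume solutions along any exhaustion of
$\Z^d$. In particular, the law of $(\omega,V(\omega))$ is the only
equilibrium state.
\end{itemize}
\end{prop}
\begin{proof}
Let $0\le X\le\beta/4$ be a symmetric operator on $\ell^2(\Lambda)$, with
$\Lambda$ finite or not. Stability gives $I+X^{1/2}WX^{1/2}\ge c$. Hence
\begin{equation}\label{eq:inv}
(I+WX)^{-1}=I-WX^{1/2}\big(I+X^{1/2}WX^{1/2}\big)^{-1}X^{1/2}
\end{equation}
has norm $\lesssim1$. For finite $\Lambda$ we also have
$\det(I+WX)=\det(I+X^{1/2}WX^{1/2})>0$.

(i) We have $\Phi(V)-\Phi(V')=(I+WX)(V-V')$, where $X$ is the average of
$\chi$ over the segment from $V'$ to $V$. So $\Phi$ is injective. It is
onto by Proposition~\ref{prop:finite}.

(ii) The finite-volume solutions are precompact for pointwise convergence,
and their limit points are solutions. It remains to prove uniqueness. Let
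$V$, $V'$ be solutions. Then $\eta:=V-V'$ is bounded. Take a subsequential
entrywise limit of the matrices $X$ in (i), formed with the restrictions of
$V$ and $V'$ to large boxes. It is a symmetric operator $0\le X\le\beta/4$
with $|X(x,y)|\lesssim\vartheta(x-y)$, and $(I+WX)\eta=0$.

We now use a commutator argument in the manner of Sj\"ostrand \cite{Sjo}.
Let $\varphi_z(x)=(1-|x-z|/R)_+$ and $m=\sup_z\|\varphi_z\eta\|_2<\infty$.
The $\ell^2$ norm of $\eta$ on any ball of radius $R$ is $\lesssim m$.
Since $|(WX)(x,y)|\lesssim k(x-y)$, \eqref{eq:inv} yields
\[
\|\varphi_z\eta\|_2\lesssim\big\|[WX,\varphi_z]\eta\big\|_2
\lesssim\sum_vk(v)\|(\varphi_z-\varphi_{z+v})\eta\|_2
\lesssim m\sum_vk(v)\min(1,|v|/R).
\]
The last sum tends to zero as $R\to\infty$. Thus $m=0$ for large $R$.
\end{proof}

%-----------------------------------------------------
\section{An integral formula for the eigenfunction correlator}\label{sec:ks}
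In this section $\Lambda=\{1,\dots,\ell\}$ with $\ell\geq2$, and $V$ is any
random vector with a density $q$. The eigenvalues of $H(V)$ are simple.
Writing $\psi_E$ for a normalized real eigenvector, we have
\[
Q_\Lambda(a,b)=\sum_E|\psi_E(a)\psi_E(b)|.
\]
Almost surely no eigenvector vanishes at any site. Indeed, a zero cannot
occur at an endpoint, and a zero at $j$ forces the restrictions of $H(V)$
to $[1,j-1]$ and $[j+1,\ell]$ to share an eigenvalue, which is a nontrivial
algebraic condition on $V$.

Put $r_j=\psi_E(j+1)/\psi_E(j)$. The eigenvalue equation becomes
\begin{equation}\label{eq:V}
V_j=E-r_j-1/r_{j-1},\qquad 1\le j\le\ell,
\end{equation}
with the conventions $r_\ell=0$ and $1/r_0=0$. We use \eqref{eq:V} to regard
$V$ as a function on $\cX:=\R\times(\R\setminus\{0\})^{\ell-1}$, with
coordinates $(E,r)$. For $a\le b$ define a measure on $\cX$ by
\begin{equation}\label{eq:nu}
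d\nu_{ab}:=q(V)\prod_{a\le j<b}|r_j|^{-1}\prod_{b\le j<\ell}r_j^{-2}\,dE\,dr .
\end{equation}
The first statement below is the change of variables of \cite{KS}.

\begin{prop}\label{prop:ks}
For every Borel function $h\ge0$ on $\cX$,
\begin{equation}\label{eq:ks}
\E\sum_E|\psi_E(a)\psi_E(b)|\,h(E,r)=\int h\,d\nu_{ab}.
\end{equation}
In particular, $\nu_{aa}$ and $\nu_{bb}$ are probability measures. With
$S:=\sum_{a\le j<b}\log|r_j|$, one has
\begin{equation}\label{eq:tilt}
d\nu_{aa}=e^{-S}d\nu_{ab},\qquad d\nu_{bb}=e^{S}d\nu_{ab}.
\end{equation}
Up to null sets, $E$ and $(V_j)_{j\ne b}$ are coordinates on $\cX$, and in
these coordinates
\begin{equation}\label{eq:coord}
d\nu_{bb}=q(V)\,dE\prod_{j\ne b}dV_j .
\end{equation}
\end{prop}
\begin{proof}
The Jacobian matrix of $(E,r)\mapsto V$ has the columns $(1,\dots,1)$ and
$-\delta_j+r_j^{-2}\delta_{j+1}$, $j<\ell$. All but the first are
orthogonal to $(\psi_E(j)^2)_j$. Replace the last row by the combination of
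all rows with coefficients $\psi_E(j)^2/\psi_E(\ell)^2$. The determinant is
unchanged, and it is now seen to have modulus $\psi_E(\ell)^{-2}$.

The preimages of a typical $V$ correspond to its eigenvalues, and the two
products in \eqref{eq:nu} multiply to
$|\psi_E(a)\psi_E(b)|/\psi_E(\ell)^2$. Thus \eqref{eq:ks} is the area
formula, and \eqref{eq:tilt} is immediate from \eqref{eq:nu}. Finally,
$d\nu_{bb}=q(V)\,dE\prod_{j<b}dr_j\prod_{j\ge b}d(1/r_j)$. For fixed $E$,
the maps $(r_j)_{j<b}\mapsto(V_j)_{j<b}$ and
$(1/r_j)_{j\ge b}\mapsto(V_j)_{j>b}$ are triangular with diagonal entries
$-1$. This gives \eqref{eq:coord}.
\end{proof}

%-----------------------------------------------------
\section{Auxiliary results}\label{sec:aux}
The first two subsections contain criteria for localization that require no
mixing of the potential. The third contains the consequence of concavity
that is needed for unstable interactions. We shall use the spectral
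averaging formula (see \cite{SW}): for every potential $V$, every site $x$
and every Borel set $I$,
\begin{equation}\label{eq:sa}
\int_\R\sigma_x^{V+t\delta_x}(I)\,dt=|I|.
\end{equation}

\subsection{Exponential decay of the correlator}
We keep the setting of Section~\ref{sec:ks}.

\begin{prop}\label{prop:crit}
Let $q=e^{-U}$ with $U\in C^2(\R^\Lambda)$. Let $a<b$ in $\Lambda$, and put
$n=b-a$ and $J=\{a,\dots,b\}$. Let $K\ge1$, and let $G\subseteq\R^\Lambda$
be a Borel set such that
\begin{equation}\label{eq:good}
|DU(V+\zeta)[\xi]|+|D^2U(V+\zeta)[\xi,\xi]|\le Kn
\qquad\forall\,V\in G,\ \ \zeta,\xi\in[-1,1]^J .
\end{equation}
Then there is $c_K>0$, depending only on $K$, such that
\[
\E\Big[1_G(V)\sum_{|E|\le e^n}|\psi_E(a)\psi_E(b)|\Big]\le3e^{-c_Kn}.
\]
\end{prop}
\begin{proof}
By \eqref{eq:ks}, we have to estimate $\nu_{ab}(Y)$, where
$Y=\{V\in G,\ |E|\le e^n\}$. Put $R=4K+20$ and $y_j=\log|r_j|$ for
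$a\le j<b$. Let $Y_-$ be the part of $Y$ on which at least $n/4$ of the
$y_j$ are smaller than $-R$. Let $Y_+$ be the part on which at least $n/4$
of them are larger than $R$. On the remainder $Y_0$, more than $n/2$ of the
$y_j$ lie in $[-R,R]$.

\smallskip\noindent\textsl{Step 1: extreme ratios.}
Fix $\Gamma\subseteq\{a,\dots,b-1\}$ with $|\Gamma|=\lceil n/4\rceil$. Put
$I=\Gamma\cup\{b\}$, and let $q_{I^c}$ be the density of
$(V_j)_{j\notin I}$. By \eqref{eq:good}, $q(V+\xi)\ge e^{-Kn}q(V)$ for
$V\in G$ and $\xi\in[0,1]^I$. Integration over $\xi$ gives
\[
q(V)\le e^{Kn}q_{I^c}\big((V_j)_{j\notin I}\big),\qquad V\in G .
\]
We insert this in \eqref{eq:coord}. For $j<b$, the quantity $r_j+V_j$
depends only on $E$ and $(V_i)_{i<j}$. Hence, given $E$ and
$(V_j)_{j\notin I}$, the set of $(V_j)_{j\in\Gamma}$ for which
$|r_j|<e^{-R}$ for all $j\in\Gamma$ has Lebesgue measure
$(2e^{-R})^{|\Gamma|}$. Summing over $\Gamma$ and integrating over
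$|E|\le e^n$, we find
\[
\nu_{bb}(Y_-)\le2^n\cdot2e^n\cdot e^{Kn}(2e^{-R})^{n/4}\le e^{-2n}.
\]
The reflection of $\Lambda$ exchanges the roles of $a$ and $b$ and inverts
the ratios, so $\nu_{aa}(Y_+)\le e^{-2n}$ as well. By \eqref{eq:tilt} and
the Cauchy--Schwarz inequality,
\[
\nu_{ab}(Y_\pm)\le\big(\nu_{aa}(Y_\pm)\,\nu_{bb}(Y_\pm)\big)^{1/2}\le e^{-n}.
\]

\smallskip\noindent\textsl{Step 2: moderate ratios.}
Choose $\tau\in C^1(\R)$ with $0\le\tau\le1$ and $|\tau'|\le1$, equal to
$1$ on $[-R,R]$ and to $0$ outside $[-R-2,R+2]$. Put $M=e^{R+2}$ and
$t=(44KM^2)^{-1}$. Define diffeomorphisms $T^\pm$ of $\cX$ by
\[
r_j\mapsto r_j\,e^{\pm t\tau(y_j)},\qquad a\le j<b,
\]
the other coordinates being left unchanged. Write $d\nu_{ab}=q(V)\,dm$. By
\eqref{eq:nu}, $m$ is a product measure, and its factor in the variable
$r_j$, $a\le j<b$, is $dy_j$ on each half-line. The Jacobians of $T^\pm$
with respect to $m$ are thus
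$\mathcal J^\pm=\prod_j(1\pm t\tau'(y_j))$, and
$(\mathcal J^+\mathcal J^-)^{1/2}\ge e^{-t^2n}$.

By \eqref{eq:V}, the vectors $\xi^\pm:=V\circ T^\pm-V$ are supported in
$J$. Since $|r_j|^{\pm1}\le M$ whenever $\tau(y_j)\ne0$, they satisfy
\[
\|\xi^\pm\|_\infty\le4Mt\le1,\qquad\|\xi^++\xi^-\|_\infty\le4Mt^2 .
\]
Taylor's formula and \eqref{eq:good} then give, for $V\in G$,
\[
U(V+\xi^+)+U(V+\xi^-)-2U(V)\le Kn\,(4Mt^2+16M^2t^2)\le20KM^2t^2n .
\]
Moreover, $S\circ T^+-S\circ T^-=2t\sum_j\tau(y_j)\ge tn$ on $Y_0$. Since
$\nu_{aa}$ and $\nu_{bb}$ have mass one, \eqref{eq:tilt}, a change of
variables and the Cauchy--Schwarz inequality yield
\begin{align*}
1&=\Big(\int e^{S\circ T^+}q(V+\xi^+)\,\mathcal J^+\,dm\Big)^{1/2}
\Big(\int e^{-S\circ T^-}q(V+\xi^-)\,\mathcal J^-\,dm\Big)^{1/2}\\
&\ge\exp\big(tn/2-11KM^2t^2n\big)\,\nu_{ab}(Y_0)=e^{tn/4}\,\nu_{ab}(Y_0).
\end{align*}
The claim follows with $c_K=t/4$.
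\end{proof}

\subsection{Pure point spectrum}
For a probability measure $P$ on $\R^{\Z^d}$ or $\R^\Lambda$, let $P^{x,t}$
be its image under $V\mapsto V+t\delta_x$, and let $\|\cdot\|$ be the total
variation norm. The next lemma is a version of the classical argument of
\cite{DLS,Sim85,SW}. It uses Kotani's theorem in the form proved by Simon
\cite{Sim83}: if a bounded ergodic potential on $\Z$ has zero Lyapunov
exponent on a set of energies of positive Lebesgue measure, then $V_0$ is
almost surely a function of $(V_y)_{y<0}$.

\begin{lemma}\label{lm:pp}
Let $P$ be a translation invariant probability measure on $\R^\Z$ under
which $V_0$ is bounded. Assume that $\|P^{0,t}-P\|\to0$ as $t\to0$. Then,
$P$-almost surely, $H(V)$ has pure point spectrum and all its
eigenfunctions decay exponentially.
\end{lemma}
\begin{proof}
Let $P_{\ne x}$ be the law of $(V_y)_{y\ne x}$. The measures
$h^{-1}\int_0^hP^{x,t}\,dt$ are absolutely continuous with respect to
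$\mathrm{Leb}\otimes P_{\ne x}$, and they converge to $P$ in norm as
$h\to0$. Hence $P\ll\mathrm{Leb}\otimes P_{\ne x}$ for every $x$.

The ergodic component to which $V$ belongs is determined by $(V_y)_{y<0}$,
through ergodic averages. So, in almost every component, the conditional
law of $V_0$ given the other coordinates is still absolutely continuous. By
Kotani's theorem, the Lyapunov exponent of such a component is positive at
almost every energy.

Let $T_n(E)$ be the transfer matrices. Let $\cE(V)$ be the set of $E$ for
which the limits $\lim_{n\to\pm\infty}|n|^{-1}\log\|T_n(E)\|$ exist and are
positive. By the Furstenberg--Kesten and Fubini theorems, $|\cE(V)^c|=0$
almost surely. The set $\cE(V)$ does not depend on $V_x$. Therefore
\eqref{eq:sa} and $P\ll\mathrm{Leb}\otimes P_{\ne x}$ imply that
$\sigma^V_x(\cE(V)^c)=0$ for all $x$, almost surely.

We conclude with two standard facts (see \cite{CL}). By Schnol's theorem,
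spectrally almost every $E$ admits a nonzero, polynomially bounded solution
of $H(V)\psi=E\psi$. By the Oseledets--Ruelle theorem, for $E\in\cE(V)$
each nonzero solution either grows or decays exponentially at each end of
$\Z$. Thus spectrally almost every $E$ is an eigenvalue, and the spectrum
is pure point. Each eigenvalue is an atom of some $\sigma_x^V$, so it lies
in $\cE(V)$, and its eigenfunctions decay exponentially.
\end{proof}

\subsection{Second differences of the free energy}
Let $\Lambda$ be finite. At each point of differentiability of $f$, let
$M_y(\omega)\in[0,\infty]$ be the smallest number such that
\begin{equation}\label{eq:M}
f(\omega+s\delta_y)\ge f(\omega)+s\,\partial_yf(\omega)-M_y(\omega)\,s^2
\qquad\forall s\in\R .
\end{equation}
Part (ii) below is a continuous analogue of the isolation lemma of
combinatorial optimization \cite{MVV}.

\begin{lemma}\label{lm:M}
One has $\E\sqrt{M_y}\lesssim1$. For almost every $\omega$, with
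$V=V^\Lambda(\omega)$, the following properties hold.
\begin{itemize}
\item[(i)] $B(V)^{-1}=I+W\Theta$ for a matrix $\Theta$ with
$|\Theta_{yz}|\le2\sqrt{M_yM_z}$.
\item[(ii)] For every $0\le\gamma\le1$ and every $y\in\Lambda$,
\[
|\rho_{\gamma,y}-\rho_y(V)|^2\le4M_y\big(\cF_\omega(\gamma)-f(\omega)\big).
\]
\end{itemize}
\end{lemma}
\begin{proof}
Fix all coordinates of $\omega$ except the $y$-th. Then $f$ has a monotone
derivative $g$ with values in $[0,1]$, and
$M_y\le\sup_{s\ne0}|g(\omega_y+s)-g(\omega_y)|/|s|$. The Hardy--Littlewood
maximal inequality for the measure $-dg$ gives
$\P(M_y>m)\lesssim\|p\|_\infty/m$. This proves the first claim.

(i) We use Alexandrov's theorem (see \cite[Ch.~13]{RW}). At almost every
$\omega$, the function $f$ has a second-order Taylor expansion with a
Hessian $\Theta\le0$, and every supergradient at $\omega'$ equals
$\nabla f(\omega)+\Theta(\omega'-\omega)+o(\|\omega'-\omega\|)$. By
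\eqref{eq:M}, $-\Theta_{yy}\le2M_y$, which gives the bound on
$\Theta_{yz}$. If $\gamma'$ minimizes $\cF_{\omega'}$, then
$\Phi(\omega'+W\rho_{\gamma'})=\omega'$. Expanding this identity at
$\omega'=\omega$, we get $B(V)(I+W\Theta)=I$.

(ii) Combine \eqref{eq:M} with
$f(\omega+s\delta_y)\le\cF_\omega(\gamma)+s\rho_{\gamma,y}$ and
$\partial_yf(\omega)=\rho_y(V)$, and optimize in $s$.
\end{proof}

%-----------------------------------------------------
\section{Localization and regularity of the density of states}\label{sec:main}
We can now state the main result.

\begin{thm}\label{thm:main}
Assume Hypothesis~\ref{hyp}.
\begin{itemize}
\item[(a)] For every $d$ and every equilibrium state,
$|N(E)-N(E')|\lesssim|E-E'|^{1/3}$. If $d=1$ and $p$ has compact support,
then, in every equilibrium state, $H(V)$ almost surely has pure point
spectrum with exponentially decaying eigenfunctions.
\item[(b)] Assume that $W$ is stable, that $p=e^{-u}$ with $u\in C^2(\R)$
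and $u''$ bounded, and that $\E|\omega_0|^s<\infty$ for some $s\in(0,1]$.
Then, for every $d$, $|N(E)-N(E')|\lesssim|E-E'|$. If $d=1$, and $\Lambda$
is a finite interval or $\Z$, the solution of \eqref{eq:hartree} satisfies
\begin{equation}\label{eq:dl}
\E\,Q_\Lambda(a,b)\le Ce^{-c|a-b|}\qquad\forall a,b\in\Lambda .
\end{equation}
In particular, on $\Z$ the operator $H(V)$ almost surely has pure point
spectrum with exponentially decaying eigenfunctions.
\end{itemize}
\end{thm}

All the assumptions on the disorder are preserved when $\omega$ is replaced
by $\lambda\omega$, so the theorem holds at every disorder strength
$\lambda>0$. Part (a) applies, for instance, to uniform disorder. Part (b)
applies to Gaussian, Cauchy and logistic disorder.

\begin{example}
The Hartree--Fock equations of the Hubbard model with coupling $g$ are
$V^\uparrow=\omega+g\rho(V^\downarrow)$ and
$V^\downarrow=\omega+g\rho(V^\uparrow)$. For small $|g|$, which is the
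regime of \cite{MS}, their solution is unique and hence spin symmetric. The
spin symmetric solutions are those of \eqref{eq:hartree} with
$W=g\delta_0$. Part (b) applies for all $g>-4/\beta$, and part (a) for all
$g\in\R$. The threshold $-4/\beta$ in Proposition~\ref{prop:stable} cannot
be lowered: on a single site $\Phi'=1+g\beta F(1-F)$, and $\Phi$ is not
injective if $g<-4/\beta$.
\end{example}

\begin{example}
For $d=1$, the potentials $ge^{-\alpha|x|}$ and $g(1+|x|)^{-1-\alpha}$,
with $\alpha>0$, are of positive type for every $g\ge0$. Hence they are
stable at all temperatures.
\end{example}

\begin{rmk}
We do not prove dynamical localization for unstable $W$. Nor do we treat
zero temperature, exchange terms, or the spin polarized solutions that the
repulsive Hubbard model can have at large $g$.
\end{rmk}

\subsection{The law of the potential for arbitrary interactions}
The following estimate is the key to part (a).

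\begin{prop}\label{prop:tv}
Let $\Lambda\subset\Z^d$ be finite and let $P$ be the law of
$V^\Lambda(\omega)$. Then $\|P^{x,t}-P\|\lesssim|t|^{1/2}$ for all
$x\in\Lambda$ and $t\in\R$.
\end{prop}
\begin{proof}
By translation we may take $x=0$. Let $\mathcal S$ be the closed set of
those $V$ for which $F(H(V))$ minimizes $\cF_{\Phi(V)}$. By
Proposition~\ref{prop:finite}, almost every $\omega$ has exactly one
preimage under $\Phi$ in $\mathcal S$. By the area formula, $P$ has the
density
\begin{equation}\label{eq:q}
q(V)=1_{\mathcal S}(V)\,|\det B(V)|\prod_{y\in\Lambda}p(\Phi_y(V)).
\end{equation}
Let $V=V^\Lambda(\omega)$ and $\tilde V=V+t\delta_0$. We compare the three
factors in \eqref{eq:q} at $V$ and at $\tilde V$. Put
\[
Z:=1+\sum_{y\in\Lambda}(k*|W|)(y)\sqrt{M_y}.
\]
By Lemma~\ref{lm:M}, $\E Z\lesssim1$. In Steps 1 and 2 we assume that
$|t|Z^2\le c_0$, where $c_0$ is a small constant.

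\smallskip\noindent\textsl{Step 1: $\tilde V\in\mathcal S$.}
Let $\tilde V+\eta$ be an equilibrium potential for $\Phi(\tilde V)$. We
must show that $\eta=0$. For $v\in\R^\Lambda$ define
$z(v):=\rho(v+\eta)-\rho(v)$ and
\[
\Delta(v):=\cF_{\Phi(v)}\big(F(H(v+\eta))\big)-\cF_{\Phi(v)}\big(F(H(v))\big).
\]
Then $\eta=Wz(\tilde V)$ and $\Delta(\tilde V)\le0$. For any $v$ and
$\omega'$ we have
\[
\cF_{\omega'}\big(F(H(v))\big)=\Omega(v)+\ip{\omega'-v}{\rho(v)}
+\tfrac12\ip{\rho(v)}{W\rho(v)},
\]
and therefore
\[
\Delta(v)=\Omega(v+\eta)-\Omega(v)-\ip{\eta}{\rho(v+\eta)}
+\tfrac12\ip{z(v)}{Wz(v)} .
\]
Since $D\rho$ is symmetric, differentiation in $v_0$, with $\eta$ fixed,
gives
\[
\partial_0\Delta(v)=\big(\rho_0(v+\eta)-\rho_0(v)-D\rho_0(v+\eta)[\eta]\big)
+\ip{Wz(v)}{\partial_0z(v)} .
\]
Put $\|\eta\|_k:=\sum_yk(y)|\eta_y|$. By \eqref{eq:resp}, the bracket is a
Taylor remainder of size $\lesssim\|\eta\|_k^2$. Also by \eqref{eq:resp},
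\[
|z_y(v)|\lesssim(\vartheta*|\eta|)(y),\qquad
|\partial_0z_y(v)|\lesssim\vartheta(y)\|\eta\|_k .
\]
As $\vartheta*|W|*\vartheta\le k$, it follows that
$|\partial_0\Delta(v)|\lesssim\|\eta\|_k^2$ for all $v$. Integrating from
$\tilde V$ to $V$, we obtain
\[
\Delta(V)\le C|t|\,\|\eta\|_k^2,\qquad
|z_y(\tilde V)-z_y(V)|\le C|t|\,\vartheta(y)\|\eta\|_k .
\]
Lemma~\ref{lm:M}(ii) says that $|z_y(V)|^2\le4M_y\Delta(V)$. Consequently
\[
\|\eta\|_k\le\sum_y(k*|W|)(y)\,|z_y(\tilde V)|
\le C\big(Z|t|^{1/2}+|t|\big)\|\eta\|_k .
\]
If $c_0$ is small enough, this forces $\eta=0$.

\smallskip\noindent\textsl{Step 2: the determinant.}
We have $\det B(\tilde V)/\det B(V)=\det(I+X)$, where
\[
X=\big(\chi(\tilde V)-\chi(V)\big)B(V)^{-1}W .
\]
By \eqref{eq:resp},
$|\chi_{yz}(\tilde V)-\chi_{yz}(V)|\lesssim|t|\vartheta(y)\vartheta(z)$. By
Lemma~\ref{lm:M}(i), $|(B(V)^{-1}W)_{yz}|\lesssim m_ym_z$, where
$m_y:=1+\sum_{v\in\Lambda}|W(y-v)|\sqrt{M_v}$. Note that
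$\sum_y\vartheta(y)m_y\lesssim Z$. Hence
$|X_{yz}|\lesssim|t|Z\,\vartheta(y)m_z$, and the sum of the moduli of the
principal minors of $X$ of order $j$ is at most $(C|t|Z^2)^j$. For small
$c_0$ we get
\[
|\det(I+X)-1|\lesssim|t|Z^2 .
\]

\smallskip\noindent\textsl{Step 3: conclusion.}
By \eqref{eq:resp}, $|\Phi_y(\tilde V)-\omega_y|\le\varepsilon_y:=C|t|k(y)$.
Choose a version of $p$ whose pointwise variation $\operatorname{Var}p$ is
finite, and put
\[
\alpha_y:=1-\inf_{|s|\le\varepsilon_y}\frac{p(\omega_y+s)}{p(\omega_y)}\in[0,1].
\]
Then $\E\alpha_y\le2\varepsilon_y\operatorname{Var}p$, so that
$\E\sum_y\alpha_y\lesssim|t|$. Steps 1 and 2 show that
$q(\tilde V)/q(V)\ge1-C|t|Z^2-\sum_y\alpha_y$ whenever $|t|Z^2\le c_0$.
Therefore
\[
\|P^{0,t}-P\|=2\,\E\Big(1-\frac{q(\tilde V)}{q(V)}\Big)_+
\lesssim\E\min(1,|t|Z^2)+|t|\le|t|^{1/2}\,\E Z+|t| .
\]
This proves the claim for $|t|\le1$. For $|t|>1$ it is trivial.
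\end{proof}

\subsection{The law of the potential for stable interactions}
In this subsection the assumptions of Theorem~\ref{thm:main}(b) hold and
$\Lambda\subset\Z^d$ is finite. By Proposition~\ref{prop:stable}(i), the
density of $V=\Phi^{-1}(\omega)$ is $q=e^{-U}$, with
\[
U(V)=\sum_{y\in\Lambda}u(\Phi_y(V))-\log\det B(V).
\]
For nonempty $J\subseteq\Lambda$ put
\[
k_J(y):=\sum_{j\in J}k(y-j),\qquad
N_J(V):=|J|+\sum_{y\in\Lambda}k_J(y)\,|u'(\Phi_y(V))| .
\]

\begin{prop}\label{prop:U}
For all $V\in\R^\Lambda$ and $\zeta,\xi\in[-1,1]^J$,
\begin{equation}\label{eq:U}
|DU(V+\zeta)[\xi]|+|D^2U(V+\zeta)[\xi,\xi]|\lesssim N_J(V).
\end{equation}
Moreover $\E N_J\lesssim|J|$, and $\P(N_J>C_0|J|)\le e^{-|J|}$ for some
constant $C_0$.
\end{prop}
\begin{proof}
Note that $k_J\le\|k\|_1$ and $\sum_yk_J(y)\le\|k\|_1|J|$. A dot will
denote the derivative in the direction $\xi$. By \eqref{eq:resp}, at every
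point of $\R^\Lambda$ and for every $\xi\in[-1,1]^J$,
\[
|\dot\Phi_y|+|\ddot\Phi_y|\lesssim k_J(y),\qquad
|\dot\chi_{yz}|+|\ddot\chi_{yz}|\lesssim\vartheta(y-z)\,k_J(y).
\]
Since $u''$ is bounded, it follows that
$|u'(\Phi_y(V+\zeta))|\le|u'(\Phi_y(V))|+C$. The first two derivatives of
$\sum_yu(\Phi_y)$ at $V+\zeta$ are thus $\lesssim N_J(V)$.

The first two derivatives of $\log\det B$ are
\[
\Tr(B^{-1}W\dot\chi)\qquad\text{and}\qquad
\Tr(B^{-1}W\ddot\chi)-\Tr\big((B^{-1}W\dot\chi)^2\big).
\]
The trace norms of $\dot\chi$ and $\ddot\chi$ are at most the sums of the
moduli of their entries, which are $\lesssim|J|$. The operator norm of
$\dot\chi$ is $\lesssim1$ by Schur's test, and so is that of $B^{-1}W$ by
Proposition~\ref{prop:stable}(i). This proves \eqref{eq:U}.

Let $L=\|u''\|_\infty$. Integrating
$p(v\pm1)\ge p(v)e^{\mp u'(v)-L/2}$ over $v$ gives
$\E e^{|u'(\omega_0)|}\le2e^{L/2}$. Recall that $\Phi(V)=\omega$. The
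numbers $k_J(y)/\|k\|_1$ lie in $[0,1]$ and their sum is at most $|J|$. By
independence and Jensen's inequality,
\[
\E\exp\big((N_J-|J|)/\|k\|_1\big)\le(2e^{L/2})^{|J|}.
\]
The last two claims follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
(a) Let $P$ be the law of $V$ in an equilibrium state. The bound of
Proposition~\ref{prop:tv} is uniform in $\Lambda$ and $x$, and the total
variation norm is convex and weakly lower semicontinuous. Hence
\[
\|P^{0,t}-P\|\lesssim|t|^{1/2}.
\]
For an interval $I$ and $h>0$, comparing $P$ with
$h^{-1}\int_0^hP^{0,t}\,dt$ and using \eqref{eq:sa}, we find
$\E\,\sigma_0^V(I)\le Ch^{1/2}+|I|/h$. The choice $h=|I|^{2/3}$ gives the
H\"older bound. If $d=1$ and $p$ has compact support, then $V_0$ is bounded
and Lemma~\ref{lm:pp} applies.

\smallskip
(b) Let $\Lambda$ be finite and $x\in\Lambda$. For almost every
$(V_y)_{y\ne x}$ we have $\sup_{V_x}q\le\int|\partial_xq|\,dV_x$. By
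\eqref{eq:sa} and Proposition~\ref{prop:U} with $J=\{x\}$,
\[
\E\,\sigma_x^V(I)\le|I|\int|\partial_xq|\,dV=|I|\,\E|\partial_xU|\lesssim|I|.
\]
For open intervals $I$ this bound passes to $\Z^d$, by
Proposition~\ref{prop:stable}(ii), \eqref{eq:src} and Fatou's lemma. So $N$
is Lipschitz continuous.

Now let $d=1$, let $\Lambda$ be a finite interval, and let $a<b$. Put
$n=b-a$ and $J=\{a,\dots,b\}$. By Proposition~\ref{prop:U}, the set
$G=\{N_J\le C_0|J|\}$ satisfies \eqref{eq:good} with some $K\lesssim1$, and
$\P(V\notin G)\le e^{-n}$. For the energies not covered by
Proposition~\ref{prop:crit}, the Cauchy--Schwarz and Chebyshev inequalities
give
\[
\sum_{|E|>e^n}|\psi_E(a)\psi_E(b)|
\le\min\big(1,e^{-n}\|H(V)\delta_a\|\big)
\le e^{-sn}\big(2+\|W\|_1+|\omega_a|\big)^s .
\]
Since $Q_\Lambda\le1$, we conclude that
\[
\E\,Q_\Lambda(a,b)\le e^{-n}+3e^{-c_Kn}+Ce^{-sn}.
\]
This is \eqref{eq:dl} for finite intervals. By
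Proposition~\ref{prop:stable}(ii) and \eqref{eq:src},
$Q_\Z(a,b)\le\liminf_LQ_{[-L,L]}(a,b)$ for every $\omega$. Fatou's lemma
then gives \eqref{eq:dl} for $\Lambda=\Z$.

Finally, \eqref{eq:dl} implies that, almost surely,
$\sum_be^{c|a-b|/2}Q_\Z(a,b)<\infty$ for every $a$. Thus
$e^{-itH(V)}\delta_a$ is tight in space, uniformly in $t$, and the RAGE
theorem (see \cite{AWbook}) shows that the spectrum is pure point.
Eigenvalues on $\Z$ are simple, so every normalized eigenfunction satisfies
$|\psi(a)\psi(b)|\le Q_\Z(a,b)$. Choosing $a$ with $\psi(a)\neq0$, we see
that $\psi$ decays exponentially. \qed

%-----------------------------------------------------
\end{document}
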